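# A cabling proof of the Hom–Lidman theorem on non-separating spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hom and Lidman proved that if $0$-surgery on a nontrivial nullhomologous knot in a rational homology sphere $Y$ gives $N\#(S^2\times S^1)$, then $\dim\widehat{HF}(N)<\dim\widehat{HF}(Y)$. We prove this by counting dimensions in the ordinary surgery exact triangle of the $(2,1)$-cable of the knot. The only Floer groups that appear are the untwisted groups $\widehat{HF}$ of closed three-manifolds.

## 1. Introduction

Three-manifolds are connected and oriented, and Floer homology has coefficients in $\mathbb F=\mathbb Z/2$. For a closed three-manifold $X$, write
$$
h(X)=\dim\widehat{HF}(X),\qquad 
h_{\mathrm{tor}}(X)=\sum_{c_1(\mathfrak s)\text{ torsion}}\dim\widehat{HF}(X,\mathfrak s).
$$
A knot is *unknotted* if it bounds an embedded disk.

**Theorem** (Hom–Lidman [HL, Theorem 1.1]). *Let $K$ be a nullhomologous knot in a rational homology sphere $Y$, and suppose that $Y_0(K)\cong N\#(S^2\times S^1)$. Then $h(N)\le h(Y)$. If equality holds, then $K$ is unknotted and $N\cong Y$.*

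**Previous work.** The case $Y=S^3$ is due to Gabai [Ga] and contains Property R. Ni [Ni13] obtained related results from the vanishing of twisted Floer homology in the presence of a non-separating sphere. The inequality $h(N)\le h(Y)$ also follows from the work of Daemi, Lidman, Vela-Vick and Wong on ribbon homology cobordisms [DLVW], so the main content is the equality case.

To my knowledge, the only proof of the full theorem is Hom and Lidman's. Later work such as [Ni23] quotes it. That proof uses:

- the knot Floer complex $CFK^\infty$, its subquotients $A_s$, and the maps $v_s,h_s$, in both the hat and plus flavors;
- the mapping cone formula for $0$-surgery, both untwisted and twisted;
- Ni's vanishing theorem over a Novikov field;
- genus detection by knot Floer homology, translated into a statement about the maps $v_s$.

**What is new.** We give a proof that invokes none of these. By hypothesis $Y_0(K)$ has zero Thurston norm, whether or not $K$ is knotted. We therefore look instead at $0$-surgery $Z$ on the $(2,1)$-cable of $K$. This manifold has nonzero Thurston norm whenever $K$ is knotted, while $+1$-surgery on the cable is still a surgery on $K$. The whole proof is the chain
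$$
2h(N)\;\le\; h_{\mathrm{tor}}(Z)\;\le\; h(Z)\;\le\; h(Y)+h(Y_{1/4}(K))\;=\;2h(Y). \tag{1}
$$
Its second inequality is strict when $K$ is knotted. Its third is the exact triangle. Its two ends come from one short lemma, which uses the action of $H_1$ on $\widehat{HF}$.

Since the theorem contains Property R, one expects to need some detection theorem. In place of genus detection we use that $\widehat{HF}$ detects the Thurston norm of a closed manifold. This is a general result that says nothing about knots or surgery. Its proof, like the original proof of genus detection in [OS04b], involves taut foliations and twisted coefficients, but we need only its untwisted statement.

**Credit for ingredients.** The equality $h(Y_{1/n}(K))=h(Y)$ is known. It is proved with twisted coefficients in [ALL, §3], and we reprove it without them. The acyclicity of the $H_1$-action in the presence of a sphere is recorded by Hedden and Ni [HN13]. Lemma 2(a) is a case of Gordon's formula for surgery on cables [Go]. Hedden [He] used the $2$-cable for a different unknot detection problem. The manifold $Z$ is the knot exterior glued to the twisted $I$-bundle over the Klein bottle, a kind of gluing used to study L-spaces in [BGW, BC].

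## 2. Three standard facts

**(F1) Connected sums** ([OS04a, Propositions 6.1 and 6.4], [HN13, §3.1]). We have
$$
\widehat{HF}(X\#X',\mathfrak s\#\mathfrak s')\cong\widehat{HF}(X,\mathfrak s)\otimes\widehat{HF}(X',\mathfrak s').
$$
The group $\widehat{HF}(S^2\times S^1)\cong\mathbb F^2$ is supported in the torsion $\mathrm{Spin}^c$ structure. Each loop $\gamma\subset X$ acts on $\widehat{HF}(X)$ by a map $A_\gamma$, which depends linearly on $[\gamma]\in H_1(X)$. If $\gamma$ has odd intersection number with an embedded sphere, then $\ker A_\gamma=\operatorname{im}A_\gamma$.

**(F2) The exact triangle** ([OS04a, Theorem 9.16]; for the maps see [OS06, §3] and [HN13, §3]). For a nullhomologous knot $L\subset X$ there is an exact triangle
$$
\cdots\longrightarrow\widehat{HF}(X)\xrightarrow{\ f\ }\widehat{HF}(X_0(L))\xrightarrow{\ g\ }\widehat{HF}(X_1(L))\xrightarrow{\ e\ }\widehat{HF}(X)\longrightarrow\cdots .
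$$
Each map is the sum, over $\mathrm{Spin}^c$ structures, of the maps induced by the corresponding $2$-handle cobordism. These maps commute with $A_\gamma$ for every loop $\gamma$ in the exterior of $L$.

**(F3) The Thurston norm** ([OS04b, Theorem 1.1], in the untwisted form [HN10, Theorem 2.2]). If $X$ is irreducible and $0\neq\alpha\in H_2(X)$ has Thurston norm $x(\alpha)$, then $\widehat{HF}(X,\mathfrak s)\ne0$ for some $\mathfrak s$ with $\langle c_1(\mathfrak s),\alpha\rangle=x(\alpha)$.

The statement in [HN10] is over $\mathbb Q$, and it implies the statement over $\mathbb F$ by universal coefficients. We use only the following consequence.

> $(\ast)$ If $b_1(X)=1$ and $X$ contains no non-separating sphere or torus, then $h_{\mathrm{tor}}(X)<h(X)$.

Indeed, such an $X$ is $X'\#Q$, where $X'$ is irreducible with nonzero Thurston norm and $Q$ is a rational homology sphere. The group $\widehat{HF}(Q)$ is nonzero because its Euler characteristic is $|H_1(Q)|$ [OS04a, Proposition 5.1]. Now apply (F3) to $X'$ and use (F1).

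## 3. A rank lemma

**Lemma 1.** *Let $L$ be a nullhomologous knot in a closed three-manifold $X$. Suppose that $X_0(L)$ is a connected sum of a rational homology sphere and copies of $S^2\times S^1$. Then*
$$
h(X_1(L))=h(X)\qquad\text{and}\qquad h_{\mathrm{tor}}(X)\ge\tfrac12\,h(X_0(L)).
$$

*Proof.* Let $\gamma$ be a meridian of $L$, and let $A$ be its action on $\widehat{HF}(X_0(L))$. In $X_0(L)$ the loop $\gamma$ meets a capped-off Seifert surface once. Since $H_2(X_0(L))$ is generated by embedded spheres, $\gamma$ has odd intersection number with one of them. So $\ker A=\operatorname{im}A$ by (F1).

In both $X$ and $X_1(L)$ the loop $\gamma$ is nullhomologous. Hence $Af=0$ and $gA=0$ in the triangle (F2), and
$$
\operatorname{im}A\subseteq\ker g=\operatorname{im}f\subseteq\ker A=\operatorname{im}A .
$$
These subspaces therefore coincide, and $\operatorname{rk}f=\operatorname{rk}g=\frac12h(X_0(L))$. By exactness,
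$$
h(X)=\operatorname{rk}e+\operatorname{rk}f=\operatorname{rk}e+\operatorname{rk}g=h(X_1(L)).
$$

For the inequality, it suffices to show that $f$ vanishes on $\widehat{HF}(X,\mathfrak s)$ when $c_1(\mathfrak s)$ is not torsion. Choose a closed surface on which $c_1(\mathfrak s)$ evaluates nontrivially. As $L$ is nullhomologous, we may take the surface disjoint from $L$. So every extension of $\mathfrak s$ over the $2$-handle cobordism restricts to a non-torsion structure on $X_0(L)$. The Floer homology of $X_0(L)$ vanishes in all such structures, by (F1). $\square$

## 4. The cable

This section is elementary topology. Let $K$ be a nullhomologous knot in a rational homology sphere $Y$. Write $Y=M\cup_TV$, where $V$ is a tubular neighborhood of $K$ and $T=\partial V$. Let $\mu,\lambda\subset T$ be the meridian and the Seifert longitude, so that $H_1(M)\cong H_1(Y)\oplus\mathbb Z\mu$.

Let $C$ be the $(2,1)$-cable of $K$. This is the curve of class $\mu+2\lambda$ on a torus $T'\subset\operatorname{int}V$ parallel to $T$, and it is nullhomologous in $Y$. Since $\lambda$ bounds in $M$, linking numbers and framings in $V$ can be computed as if $K$ were the unknot in $S^3$. In particular, $T'$ induces the framing $2$ on $C$. Put
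$$
Z=Y_0(C)=M\cup_TP,
$$
where $P$ is the result of performing this surgery in $V$.

**Lemma 2.**

(a) *$Y_1(C)\cong Y_{1/4}(K)$.*

(b) *There is a nullhomologous knot $L\subset Z$ with $Z_0(L)\cong Y_0(K)\#(S^2\times S^1)$.*

(c) *If $Z$ contains a non-separating sphere or torus, then $K$ is unknotted.*

*Proof.* (a) The surgery framing differs by one from the framing induced by $T'$. So the surgery amounts to cutting along $T'$ and regluing by one Dehn twist along $C$. The result is the filling of $M$ along $\mu\pm2(\mu+2\lambda)$, which is $Y_{3/4}(K)$ or $Y_{1/4}(K)$. It is the latter because $|H_1(Y_1(C))|=|H_1(Y)|$.

(b) Let $L$ be a copy of $\lambda$ pushed slightly into $M$. It bounds a Seifert surface in $M$, so it is nullhomologous in $Z$ and has the same $0$-framing in $Z$ as in $Y$. Thus $Z_0(L)$ is obtained from $Y$ by $0$-surgery on both $L$ and $C$.

Do the surgery on $L$ first. This gives $Y_0(K)$, since $L$ is isotopic to $K$ in $Y$. The annulus between $\lambda$ and $L$ now caps off to a disk outside $V$ with boundary $\lambda$. A neighborhood of the union of $V$ and this disk is a ball, in which $V$ is unknotted with Seifert longitude $\lambda$. In this ball $C$ is the $0$-framed $(2,1)$-torus knot, which is an unknot. Surgery on it adds a summand $S^2\times S^1$.

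(c) Let $m$ be a meridian of $C$. The group $H_1(V\setminus C)$ is free abelian on $m$ and $\lambda$. In it $\mu=2m$, and the Seifert longitude of $C$ equals $2\lambda$. Hence
$$
H_1(P)=\mathbb Z\,m\oplus(\mathbb Z/2)\,\lambda .
$$
For coprime $a,b$, the class $a\mu+b\lambda=2am+b\lambda$ is nonzero in this group. So *no essential simple closed curve on $T$ bounds a disk in $P$.* Note also that $\mu=2m$ generates $H_1(Z;\mathbb Q)\cong\mathbb Q$.

Among all non-separating spheres and tori transverse to $T$, choose $S$ with the fewest curves of intersection with $T$. These curves are essential on $T$, and hence parallel. Otherwise, surgery on $S$ along an innermost disk in $T$ would give a union of spheres and tori homologous to $S$, and one component would be non-separating with fewer intersection curves.

Orient $S$. Since it is non-separating, $S\cdot\mu\ne0$, so some component $R$ of $S\cap M$ has $R\cdot\mu\neq0$. Then $R$ is connected and non-separating in $M$, so some loop in $M$ meets it exactly once. As $\mu$ generates $H_1(M)$ modulo torsion, it follows that $R\cdot\mu=\pm1$. An annulus with parallel boundary curves has even intersection number with $\mu$. So $R$ is not an annulus, and $\chi(R)\ne0$.

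The torus $T$ cuts $S$ into surfaces with boundary whose Euler characteristics sum to $\chi(S)\ge0$. Since $\chi(R)\neq 0$, some piece has positive Euler characteristic and is a disk. This disk cannot lie in $P$, so it lies in $M$. Its boundary is essential on $T$ and nullhomologous in $M$, and is therefore parallel to $\lambda$. Thus $K$ bounds a disk. $\square$

## 5. Proof of the theorem

Since $H_1(Y_0(K))\cong H_1(Y)\oplus\mathbb Z$, the manifold $N$ is a rational homology sphere.

Write $Y_{1/n}(K)$ for the filling of $M$ along $\mu+n\lambda$, so that $n=0$ gives $Y$. The core of this filling is a nullhomologous knot. Its $0$-surgery is $Y_0(K)\cong N\#(S^2\times S^1)$, and its $+1$-surgery is $Y_{1/(n+1)}(K)$. Lemma 1, applied for $n=0,1,2,3$, gives $h(Y_{1/4}(K))=h(Y)$. The exact triangle for $C$ and Lemma 2(a) then give
$$
h(Z)\le h(Y)+h(Y_1(C))=h(Y)+h(Y_{1/4}(K))=2h(Y).
$$

By Lemma 2(b), we have $Z_0(L)\cong N\#(S^2\times S^1)\#(S^2\times S^1)$, so $h(Z_0(L))=4h(N)$ by (F1). Lemma 1, applied to $L\subset Z$, gives
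$$
2h(N)\le h_{\mathrm{tor}}(Z).
$$
This proves (1), and in particular $h(N)\le h(Y)$.

Suppose that $h(N)=h(Y)$. Then (1) forces $h_{\mathrm{tor}}(Z)=h(Z)$. Since $b_1(Z)=1$, statement $(\ast)$ shows that $Z$ contains a non-separating sphere or torus. By Lemma 2(c), $K$ is unknotted. Hence
$$
N\#(S^2\times S^1)\cong Y_0(K)\cong Y\#(S^2\times S^1),
$$
and $N\cong Y$ by uniqueness of prime decompositions. $\blacksquare$
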